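\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ph}{ph}

\begin{document}
\title{Heterogeneous Multi-Reference Alignment\\ with Order $\sqrt L$ Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imaging experiments often produce a mixture of noisy views of several objects, each in an unknown position. Heterogeneous multi-reference alignment is the basic model of this situation: $K$ signals of length $L$ must be estimated from unlabeled, randomly shifted and noisy copies. Boumal, Bendory, Lederman and Singer conjectured that statistics of order three allow efficient recovery for $K$ up to order $\sqrt L$. We give a polynomial-time algorithm that recovers $K\le c\sqrt L$ Gaussian signals and their mixing weights, to any accuracy, from the power spectrum and the bispectrum. It applies to both cyclic and continuous shifts, and its sample complexity has the optimal dependence $\sigma^6$ on the noise level. Earlier guarantees lost a polylogarithmic factor for cyclic shifts. For continuous shifts they gave only approximate list recovery, with $K$ at most a small power of $L$. We also show that statistics of order four suffice to recover $L/\operatorname{polylog}L$ generic signals by linear algebra.
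\end{abstract}

\section{Introduction}
A sample imaged by cryo-electron microscopy may contain several conformations of a molecule. Each image shows one of them in an unknown pose, and strong noise can prevent both sorting and aligning the images. One can still average features that do not depend on the pose. These averages mix the conformations, and the difficulty is to separate them.

The standard one-dimensional model is \emph{heterogeneous multi-reference alignment} (MRA). We identify a signal in $\RR^L$ with its unitary Fourier transform $\theta$, so that $\theta[-f]=\ov{\theta[f]}$, and define the shift $(\mathcal R_s\theta)[f]=e^{-ifs}\theta[f]$. An observation is
\begin{equation}\label{eq:model}
\psi=\mathcal R_s\theta_k+\mathsf n .
\end{equation}
Here $\mathsf n$ is white Gaussian noise of known variance $\sigma^2$, and the label $k\in\{1,\dots,K\}$ has unknown probabilities $w_1,\dots,w_K$. In the \emph{cyclic} model, $s$ is a uniformly random multiple of $2\pi/L$. In the \emph{continuous} model, $L$ is odd and $s$ is uniform on $[0,2\pi)$. The variables $k,s,\mathsf n$ are independent and unobserved. The task is to estimate the weights and the signals, up to relabeling and a shift of each signal.

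For large $\sigma$, even one signal requires order $\sigma^6$ observations~\cite{PWB,BBK}. That many observations suffice to estimate the invariant moments of orders two and three, called the power spectrum and the bispectrum. For $K=1$ these can be inverted efficiently~\cite{BBM,PWB}. For mixtures, a parameter count allows $K$ up to about $L/6$~\cite{BBK}. However, Boumal, Bendory, Lederman and Singer~\cite{BBLS} found in experiments with Gaussian signals that non-convex optimization stops working much earlier. They conjectured that the number of signals that can be resolved is of order $\sqrt L$.

Three rigorous results are closest to this conjecture. Perry et al.~\cite{PWB} recover generic mixtures in the cyclic model from the fifth moment, which costs $\sigma^{10}$ observations. Wein~\cite{Wein} uses the third moment and the sum-of-squares method of~\cite{MSS} to recover $K\le\sqrt L/\operatorname{polylog}L$ Gaussian signals, again in the cyclic model. In the continuous model the moment is an integral of rank-one tensors, so standard tensor decomposition does not apply. For that model, Moitra and Wein~\cite{MW} allow $K\le L^{\gamma}$ for a small constant $\gamma$, and return a polynomially long list containing an approximation of each signal. Related work treats a constant number of components over $SO(3)$~\cite{LM}, and dihedral and projected MRA~\cite{WW}.

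Can order $\sqrt L$ signals be recovered from the bispectrum in polynomial time? We show that they can, in both models (Theorem~\ref{thm:main}). No logarithmic factor is lost, the output consists of exactly $K$ signals, and the error tends to zero with the error in the moments.

Our starting point is the work of Aizenbud, Landa and Shkolnisky~\cite{ALS} on a factor model whose bispectrum vanishes. They use the \emph{stride products}
\begin{equation}\label{eq:stride}
u^{(m)}[f]=\theta[f]\,\ov{\theta[f+m]} .
\end{equation}
A shift multiplies $u^{(m)}$ by a scalar. Hence $u^{(m)}$ is the leading eigenvector of a block of the fourth moment, and the signal can be rebuilt from these eigenvectors. See~\cite{LS} for factor models of higher rank. Estimating the fourth moment from the observations would cost $\sigma^8$ samples. We instead take stride products \emph{of the bispectrum}. The resulting matrices approximate reweighted fourth-moment blocks of the mixture, with relative spectral error $O(K/\sqrt L)+o(1)$.

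Several other steps adapt known ideas. Contracting two copies of a third-order tensor and reshaping the result appears in~\cite{GM,HSSS}. Lifting by intersecting subspaces appears in~\cite{HSS}, and Gaussian rounding under spectral constraints in~\cite{MSS}. Frequency marching is described in~\cite{BBM}, and a version with growing windows in~\cite{LM}. The concentration inequality of Brailovskaya and van Handel~\cite{BvH} lets us avoid logarithms in the first step.

Section~\ref{sec:method} presents the algorithm and its guarantees. Section~\ref{sec:moments} relates it to the trispectrum and treats generic signals. Section~\ref{sec:summary} discusses limitations. The proofs are in the appendices.

\section{Method description and main results}\label{sec:method}
In this section the signals are independent standard Gaussian vectors. Thus the coefficients $\theta_k[f]$ with $1\le f\le N=\lfloor (L-1)/2\rfloor$ are independent $\mathcal{CN}(0,1)$ variables. The weights are fixed, and $\omega_k=Kw_k$ lies in $[1/\kappa,\kappa]$ for a constant $\kappa$. The algorithm receives $K$ and the quantities
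\[
P[f]=\sum_k\omega_k|\theta_k[f]|^2,\qquad
B(f_1,f_2,f_3)=\sum_k\omega_k\theta_k[f_1]\theta_k[f_2]\theta_k[f_3],
\]
where $f_1+f_2+f_3=0$ (modulo $L$ in the cyclic model). Each entry may carry an arbitrary error of size at most $\nu\le L^{-C}$, with $C$ a large constant.

We assume $K\le c\sqrt L$. Given $\kappa$, we choose a small constant $\delta$, then a sufficiently small $c$, and take $L$ large. Constants in $O(\cdot)$ depend only on $\kappa$. The lemmas of this section hold simultaneously, for all allowed input errors, with probability at least $1-L^{-10}$ over the signals. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

Most of the work takes place on three windows of frequencies. Put
\[
r=\lfloor N/360\rfloor,\qquad n=8r,\qquad I=\{-n,\dots,n\},\qquad d=2n+1 .
\]
For $a,b\in I$ and $|c|\le 2n$, define the independent Gaussian variables
\[
x_k[a]=\theta_k[6n+a],\qquad y_k[b]=\theta_k[12n+b],\qquad z_k[c]=\theta_k[c-18n].
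\]
When the indices $a,b,c$ occur together, $c=-a-b$. The bispectrum contains the array
\begin{equation}\label{eq:T}
T=\sum_k\omega_kT_k,\qquad T_k[a,b]=x_k[a]\,y_k[b]\,z_k[c],\qquad a,b\in I .
\end{equation}

\subsection{Estimating the spans of the stride products}
Define $d\times K$ matrices by $U_a[b,k]=y_k[b]z_k[c]$ and $U'_b[a,k]=x_k[a]z_k[c]$. Their columns are the stride products~\eqref{eq:stride} of the signals. For $U_a$ the stride is $m=6n+a$ and $f\in12n+I$. For $U'_b$ the stride is $m=12n+b$ and $f\in 6n+I$. In each case we form
\begin{equation}\label{eq:S}
S^{(m)}[f,g]=B(f,\,g+m,\,-f-g-m)\;\ov{B(f+m,\,g,\,-f-g-m)},\qquad g\in24n+I .
\end{equation}

\begin{lemma}\label{lem:span}
The projector onto the $K$ leading left singular vectors of $S^{(m)}$ is within $\delta$, in operator norm, of the projector onto the range of the corresponding matrix $U_a$ or $U'_b$.
\end{lemma}
We prove this lemma and the next two in Appendix~\ref{app:demix}.

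\subsection{Estimating the individual bispectra}
Let $\Pi$ project $\CC^{I\times I}$ onto the arrays whose row $a$ lies in the range of $U_a$ for every $a$. Define $\Pi'$ in the same way, using the columns and $U'_b$. Both projectors fix every $T_k$. Lemma~\ref{lem:span} gives estimates $\wh\Pi$ and $\wh\Pi'$. Let $V$ be the $d^2\times K$ matrix with columns $T_k/d$, and let $\wh V$ consist of the $K$ leading left singular vectors of $\wh\Pi\wh\Pi'$.

\begin{lemma}\label{lem:intersect}
There is a unitary matrix $W$ with $\|\wh VW-V\|=O(\delta)$.
\end{lemma}

It remains to find the right basis of this subspace. Let $V_a$ be the $d\times K$ block of $V$ that belongs to row $a$. Then $dV_a^*V_a$ is close to $\diag(|x_k[a]|^2)_k$, which suggests diagonalizing a random combination of these matrices. The error in $\wh V$ could make single blocks very large, so we first solve the convex program
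\begin{equation}\label{eq:sdp}
\min_{\wt V}\|\wt V-\wh V\|\quad\text{subject to}\quad\|\wt V_a\|\le2\tau/\sqrt d\ \ (a\in I),\qquad \tau=\delta^{-1/4}.
\end{equation}
Put $Q_a=d\,\wt V_a^*\wt V_a$. Draw independent standard real Gaussians $g_a$, and compute a unit top eigenvector $v$ of $\sum_ag_aQ_a$. Accept $v$ if
\begin{equation}\label{eq:test}
\frac1d\sum_a(v^*Q_av)^2\ge2-\delta^{1/3}
\end{equation}
and $|v^*v'|<1/2$ for all previously accepted $v'$. For each accepted $v$, output the array $d\wh Vv$.

\begin{lemma}\label{lem:round}
After polynomially many draws, with probability at least $1-L^{-10}$, there are exactly $K$ outputs. They can be numbered $\wh T_1,\dots,\wh T_K$ so that $\wh T_k$ is within root-mean-square distance $O(\delta^{1/6})$ of a unimodular multiple of $T_k$.
\end{lemma}

\subsection{Estimating the signals on three windows}
Let $J=\{-r,\dots,r\}$ and $H=\{(a,b):a,b,c\in J\}$. A \emph{line} of $H$ is obtained by fixing one of $a,b,c$. Every line has more than $r$ points. We give each point of $J$ mass $1/|J|$ and write $\|\cdot\|_q$ for the $L^q$ norm of a vector, or of a triple of vectors, on $J$. We give each point of $H$ mass $1/|J|^2$ and write $\|\cdot\|_H$ for the $L^2$ norm. Inner products use the same masses and are linear in the first argument. For $p=(p^1,p^2,p^3)$, set
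\[
\Phi(p)[a,b]=p^1[a]\,p^2[b]\,p^3[c],\qquad(a,b)\in H .
\]
The equation $\Phi(p)=\omega_kT_k$ is solved by the triples
\begin{equation}\label{eq:gauge}
p=\Big(\alpha e^{ta/r}x_k[a],\ \ \beta e^{tb/r}y_k[b],\ \ \frac{\omega_k}{\alpha\beta}e^{tc/r}z_k[c]\Big).
\end{equation}
We call~\eqref{eq:gauge} a \emph{representative} of component $k$ if $|\alpha|,|\beta|\in[1/2,2]$ and $|\operatorname{Re}t|\le1$.

\subsubsection{Initialization by frequency marching}
Each $\wh T_k$ describes one signal. The stride products of its phases form matrices of approximate rank one, as in~\cite{ALS}. Their singular vectors give the stride products of the signal's phases, with one unknown phase for each stride. We find these unknown phases by frequency marching, and remove the accumulated drift by averaging.

\begin{lemma}\label{lem:init}
Fix $\eta>0$. If $\delta$ is small enough, one can compute from $\wh T_k$ and $T$, in polynomial time, a triple $\wh p_k$ within $L^2$ distance $\eta$ of a representative of component $k$ with $|\alpha|=|\beta|=1$ and $\operatorname{Re}t=0$.
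\end{lemma}
Appendix~\ref{app:init} contains the procedure and its analysis.

\subsubsection{Refinement by constrained least squares}
We fix the three parameters in~\eqref{eq:gauge} by requiring
\begin{equation}\label{eq:slice}
\Lambda_k(p)=\Lambda_k(\wh p_k),\qquad
\Lambda_k(p)=\big(\langle p^1,\wh p^{\,1}_k\rangle,\ \langle p^2,\wh p^{\,2}_k\rangle,\ \langle p^1,(a/r)\wh p^{\,1}_k\rangle\big).
\end{equation}
A Gauss--Newton step for a map $\Psi$ on a convex set $\mathcal C$ replaces $p\in\mathcal C$ by a minimizer $p'\in\mathcal C$ of
\begin{equation}\label{eq:GN}
\|T-\Psi(p)-D\Psi_p(p'-p)\|_H .
\end{equation}
The refinement has three stages. It uses a small constant $\eta_0$ and a large constant $C_0$, both depending only on $\kappa$. Each iteration starts at any point of its convex set.
\begin{enumerate}
\item[(R1)] For each $k$, make $O(\log L)$ steps for $\Phi$ on the set given by~\eqref{eq:slice}, $\|p-\wh p_k\|_2\le\eta_0$ and $\|p\|_8\le C_0$.
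\item[(R2)] From the result $p$ of (R1), compute
\[
\wt p_k^{\,3}[c]=\sum T[a,b]\,\ov{p^1[a]p^2[b]}\Big/\sum|p^1[a]p^2[b]|^2,
\]
summing over the line of $c$. Compute $\wt p_k^{\,1}$ and $\wt p_k^{\,2}$ from $p$ symmetrically.
\item[(R3)] Make $O(\log(1/\nu))$ steps for $\Psi(p_1,\dots,p_K)=\sum_k\Phi(p_k)$ on the set where each $p_k$ satisfies~\eqref{eq:slice} and $\|p_k-\wt p_k\|_4\le L^{-0.24}$.
\end{enumerate}
The first two stages treat the other components as noise. The third removes their influence.

\begin{lemma}\label{lem:refine}
If the constant $\eta$ in Lemma~\ref{lem:init} is small enough, then (R3) returns, for every $k$, a triple within $L^2$ distance $O(\nu)$ of a representative of component $k$.
\end{lemma}
This is shown in Appendix~\ref{app:refine}.

\subsection{Estimating the remaining frequencies and the weights}
Once the products $\theta_k[g]\theta_k[f-g]$ are known for many $g$, the entries $B(g,f-g,-f)$ are linear equations for the $K$ numbers $\omega_k\theta_k[-f]$. A bounded number of rounds of such systems, listed in Appendix~\ref{app:finish}, completes the recovery.

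\begin{lemma}\label{lem:finish}
From the output of Lemma~\ref{lem:refine}, together with $P$ and $B$, one can compute in polynomial time all the weights and a shift of every signal, with error at most $L^{O(1)}\nu$.
\end{lemma}

\begin{quote}
\textbf{Algorithm 1} (Heterogeneous MRA from the bispectrum)
\begin{enumerate}
\item Form the matrices~\eqref{eq:S} and compute $\wh\Pi$, $\wh\Pi'$ and $\wh V$.
\item Solve~\eqref{eq:sdp} and round, obtaining $\wh T_1,\dots,\wh T_K$.
\item Compute $\wh p_1,\dots,\wh p_K$ by frequency marching.
\item Apply (R1)--(R3).
\item Solve for the remaining frequencies and the weights.
\end{enumerate}
\end{quote}

\begin{Theorem}[Guarantee for Algorithm 1]\label{thm:main}
For every $\kappa\ge1$ there are $c,C>0$ such that the following holds in both the cyclic and the continuous model. Let $L\ge C$ and $K\le c\sqrt L$, and fix weights with $Kw_k\in[1/\kappa,\kappa]$. With probability at least $1-L^{-10}$, independent standard Gaussian signals have the following property.

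Given $K$, any $0<\nu\le L^{-C}$, and $P,B$ with entrywise error at most $\nu$, Algorithm~1 runs in time polynomial in $L$ and $\log(1/\nu)$. With probability at least $1-L^{-10}$ over its own randomness, its output satisfies, after relabeling,
\[
\max_k\Big(\min_s|\wt\theta_k-\mathcal R_s\theta_k|+|\wt w_k-w_k|\Big)\le L^C\nu ,
\]
where $s$ ranges over the shifts of the model.
\end{Theorem}

\begin{corollary}[Sample complexity]\label{cor:samples}
Under the same assumptions, $L^{O(1)}(1+\sigma^6)/\varepsilon^2$ observations from~\eqref{eq:model} suffice to reach error $\varepsilon\in(0,1)$ with probability $1-O(L^{-10})$. The running time is polynomial in the number of observations.
\end{corollary}
Both statements are deduced from the lemmas in Appendix~\ref{app:finish}.

\section{Invariant statistics and trispectrum demixing}\label{sec:moments}
The invariant moment of order four is the \emph{trispectrum}. Following~\cite{ALS}, we arrange it in blocks indexed by the stride:
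\begin{equation}\label{eq:tri}
\sum_k\omega_k\,\theta_k[f]\,\ov{\theta_k[f+m]}\;\ov{\theta_k[g]}\,\theta_k[g+m]
=\sum_k\omega_k\,u_k^{(m)}[f]\,\ov{u_k^{(m)}[g]} .
\end{equation}
The two factors in~\eqref{eq:S} share their third frequency. Averaging over the coefficients at that frequency cancels all products of different signals, and leaves~\eqref{eq:tri} with $\omega_k^2$ in place of $\omega_k$. This matrix has $K$ singular values of order $L$. The cross terms have entries of order $K$ and operator norm $O(K\sqrt L)+o(L)$. Comparing the two gives the condition $K\le c\sqrt L$.

If the trispectrum itself is available, there are no cross terms. Many more signals can then be recovered, and they need not be random.

\begin{Theorem}\label{thm:generic}
There is an absolute constant $C$ such that the following holds in both models for $L\ge C$ and $K\le L/\log^CL$. Suppose that $(\theta_1,\dots,\theta_K)$ lies outside a certain proper algebraic subset of $(\RR^L)^K$, and that the weights are positive. Then the signals and weights can be computed, up to shifts and relabeling, from the exact moments of orders two, three and four. The computation uses polynomially many arithmetic operations and root extractions, and one $K\times K$ eigendecomposition.
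\end{Theorem}
Appendix~\ref{app:generic} gives the proof. Compared with~\cite{PWB}, the order of the moments drops from five to four, at the cost of a polylogarithmic factor in $K$.

\section{Summary and discussion}\label{sec:summary}
Stride products of the bispectrum can stand in for the trispectrum when $K\le c\sqrt L$. This establishes efficient recovery in the range conjectured in~\cite{BBLS}, for cyclic and continuous shifts.

We have not shown that larger $K$ is hard, and we have not analyzed the particular non-convex method of~\cite{BBLS}. Theorem~\ref{thm:main} concerns Gaussian signals, as do~\cite{Wein,MW}. Our constant $c$ is small and the exponent in the rounding step is large. We have run no numerical experiments. A natural next problem is the analogue for $SO(3)$, where the isotypic components of $\theta\otimes\theta$ would replace the stride products.

\appendix
\section{Concentration results}\label{app:conc}
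\subsection{Preliminary results}
We write $X=\Ot(Y)$ if $|X|\le Y\log^{O(1)}L$ outside an event whose probability decays faster than every power of $L$. Random $O(\cdot)$ and $o(\cdot)$ bounds allow the same kind of exceptional event. We use polynomially many such bounds, so they hold simultaneously. The letters $C$ and $c_1$ denote large and small positive constants depending only on $\kappa$.

A polynomial $F$ of bounded degree in Gaussian variables satisfies $F=\Ot((\EE|F|^2)^{1/2})$~\cite[Theorem~6.7]{Janson}. This and Hoeffding's inequality give all the scalar concentration statements below. We also use Wedin's theorem~\cite{Wedin}. If $A$ has rank $K$ and least nonzero singular value $s$, then the projectors onto the $K$ leading left singular vectors of $A$ and $A'$ differ by $O(\|A-A'\|/s)$.

Let $Y=\sum_tX_t$ be a sum of independent centered $D\times D$ matrices with $\|X_t\|\le R$. Put $\sigma_Y^2=\max(\|\EE YY^*\|,\|\EE Y^*Y\|)$. Let $v_Y^2$ be the norm of the $D^2\times D^2$ covariance matrix of the entries of $Y$. For $s>0$, each of the following holds with probability at least $1-4De^{-s}$, with an absolute constant $C$:
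\begin{align}
\|Y\|&\le C(\sigma_Y\sqrt s+Rs),\label{eq:bern}\\
\|Y\|&\le2\sigma_Y+C\big(\sqrt{v_Y\sigma_Y}\,(\log D)^{3/4}+v_Y\sqrt s+R^{1/3}\sigma_Y^{2/3}s^{2/3}+Rs\big).\label{eq:bvh}
\end{align}
The first is the matrix Bernstein inequality~\cite{Tropp}. The second is the norm bound for independent sums in~\cite[Section~2]{BvH}, with their parameter $\sigma_*$ bounded by $v_Y$. Rectangular matrices are padded with zeros.

We take $s=\log^2L$. Our summands have polynomially bounded second moments, but satisfy $\|X_t\|\le R$ only outside an exceptional event. We set each summand to zero on its exceptional event and recenter it. This does not increase $\sigma_Y$ or $v_Y$, and by Cauchy--Schwarz the recentering is smaller than every power of $1/L$. So both inequalities apply.

\begin{lemma}\label{lem:basic}
Let $K\le L$.
\begin{enumerate}
\item[(a)] Let $A$ be an $h\times K$ matrix, $h\le L$. Suppose its entries are independent copies of a centered quadratic polynomial in Gaussian variables, with variance one. Then $\|A^*A-h\,\Id\|=\Ot(\sqrt{LK})$.
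\item[(b)] For $\Omega=I^2$ or $\Omega=H$, the matrix
\[
F[(a,k),(b,l)]=1_\Omega(a,b)\,\ov{y_k[b]}\,x_l[a]\,\big(\ov{z_k[c]}z_l[c]-1_{k=l}\big)
\]
has norm $\Ot(\sqrt{LK})$.
\item[(c)] For each $k,l$, the matrix with entries $1_H(a,b)(z_k[c]\ov{z_l[c]}-1_{k=l})$ has norm $\Ot(\sqrt L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each part follows from~\eqref{eq:bern}. For (a), sum over the rows, with $R=\Ot(K)$ and $\sigma_Y^2=O(LK)$.

For (b), condition on $x,y$ and sum over $c$. A summand has at most one nonzero $K\times K$ block in each block row and block column. That block is $\diag(\ov{y[b]})(\zeta\zeta^*-\Id)\diag(x[a])$, where $\zeta=\ov{z[c]}\sim\mathcal{CN}(0,\Id)$. Hence $R=\Ot(K)$. The identity $\EE(\zeta\zeta^*-\Id)A(\zeta\zeta^*-\Id)=(\operatorname{tr}A)\Id$ gives $\sigma_Y^2=\Ot(LK)$.

For (c), sum over $c$, with $R=\Ot(1)$ and $\sigma_Y^2=O(L)$.
\end{proof}

\subsection{A bound without logarithmic loss}
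\begin{lemma}\label{lem:sharp}
Let $K\le\sqrt L$, and let $i,j$ range over two intervals of at most $d$ integers. Let $s_{ij},s'_{ij}\in\CC^K$ be fixed vectors with squared norms at most $\kappa^2K+\Ot(\sqrt K)$. Assume that for each $t$ the matrix with rows $s_{i,t-i}$ has norm $\Ot(\sqrt L)$. If the $\zeta_t\sim\mathcal{CN}(0,\Id)$ are independent and
\[
S[i,j]=(s_{ij}^{\mathsf T}\zeta_{i+j})\,\ov{(s_{ij}'^{\,\mathsf T}\zeta_{i+j})},
\]
then $\|S-\EE S\|\le2\kappa^2K\sqrt d+o(L)$.
\end{lemma}
\begin{proof}
Write $Y=S-\EE S$ as the sum of its antidiagonals, which are independent. The norm of an antidiagonal is its largest entry, so $R=\Ot(K)$. The matrices $\EE YY^*$ and $\EE Y^*Y$ are diagonal, and $Y[i,j]$ has variance $|s_{ij}|^2|s'_{ij}|^2$. Therefore
\[
\sigma_Y\le\kappa^2K\sqrt d+\Ot(\sqrt{KL}).
\]
By Wick's formula, the covariance matrix of one antidiagonal is the entrywise product of the Gram matrix of its vectors $s_{ij}$ and the conjugate Gram matrix of its vectors $s'_{ij}$. For positive semidefinite matrices, $\|A\odot A'\|\le\|A\|\max_iA'_{ii}$. Thus $v_Y^2=\Ot(LK)$. All terms of~\eqref{eq:bvh} after $2\sigma_Y$ are then $\Ot(L^{7/8})$.
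\end{proof}

\section{Separating the bispectra}\label{app:demix}
\subsection{Proof of Lemma~\ref{lem:span}}
In~\eqref{eq:S}, the five frequencies $f$, $f+m$, $g$, $g+m$ and $f+g+m$ range over disjoint subintervals of $[1,45n]\subset[1,N]$. Condition on the coefficients in the first four, and put
\[
s_{fg}=(\omega_k\theta_k[f]\theta_k[g+m])_k,\quad
s'_{fg}=(\omega_k\theta_k[f+m]\theta_k[g])_k,\quad
\zeta_t=(\theta_k[-t-m])_k .
\]
Scalar concentration and Lemma~\ref{lem:basic}(a) verify the hypotheses of Lemma~\ref{lem:sharp}. The conditional mean of $S^{(m)}$ is $U\diag(\omega_k^2)G^*$, where $U[f,k]=u_k^{(m)}[f]$ and $G[g,k]=u_k^{(m)}[g]$.

By Lemma~\ref{lem:basic}(a), both $U^*U$ and $G^*G$ equal $d(\Id+o(1))$. So the mean has the same range as $U$, and its $K$-th singular value is at least $(1-o(1))d/\kappa^2$. The input error changes $S^{(m)}$ by $o(L)$. Wedin's theorem bounds the error of the projector by $O(K/\sqrt d)+o(1)$, which is at most $\delta$ for small $c$.\qed

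\subsection{Proof of Lemma~\ref{lem:intersect}}
Let $A$ be the matrix whose column $(a,k)$ is the array with row $a$ equal to $U_a[\cdot,k]/\sqrt d$ and all other rows zero. Define $A'$ from the columns and $U'_b$ in the same way. Put $\epsilon=\sqrt{K/L}$. By Lemma~\ref{lem:basic}(a), $A^*A=\Id+\Ot(\epsilon)$. Hence $\Pi=AA^*+\Ot(\epsilon)$, and likewise for $A'$ and $\Pi'$.

Row $a$ and column $b$ meet in one entry, so
\[
(A^*A')[(a,k),(b,l)]=\frac1d\,\ov{y_k[b]z_k[c]}\;x_l[a]z_l[c].
\]
Let $\mathsf e_k$ be the standard basis of $\CC^K$. Let $X$ and $X'$ have columns $x_k\otimes\mathsf e_k/\sqrt d$ and $y_k\otimes\mathsf e_k/\sqrt d$. Lemma~\ref{lem:basic}(b) says that $A^*A'=XX'^*+\Ot(\epsilon)$. Since $AX=A'X'=V$ and $X^*X=\Id+o(1)$, we obtain
\begin{equation}\label{eq:PP}
\|\Pi\Pi'-VV^*\|=\Ot(\sqrt{K/L}),\qquad V^*V=\Id+o(1).
\end{equation}
Thus $\|\wh\Pi\wh\Pi'-VV^*\|\le3\delta$. Wedin's theorem gives $\|\wh V\wh V^*V-V\|=O(\delta)$. Take $W$ to be the unitary polar factor of $\wh V^*V$.\qed

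\subsection{Proof of Lemma~\ref{lem:round}}
The procedure is unaffected by a unitary change of coordinates in $\CC^K$, so assume $W=\Id$. We have $V_a=U_a\diag(x[a])/d$ and $U_a^*U_a=d(\Id+\Ot(L^{-1/4}))$.

Set $x'_k[a]=x_k[a]1_{|x_k[a]|\le\tau}$ and $V'_a=U_a\diag(x'[a])/d$. Then $V'$ is feasible for~\eqref{eq:sdp}, and
\[
\|V-V'\|^2\le(1+o(1))\max_k\frac1d\sum_a|x_k[a]-x'_k[a]|^2=(1+\tau^2)e^{-\tau^2}+o(1)\le\delta^2 .
\]
Hence $\wt V$ is within $O(\delta)$ of both $V$ and $V'$.

\emph{The test.} For a unit vector $v$, the numbers $v^*Q_av=d|\wt V_av|^2$ and $d|V'_av|^2$ are at most $4\tau^2$. By Cauchy--Schwarz, their mean absolute difference over $a$ is $O(\delta)$. Also
\[
d|V'_av|^2=(1+o(1))\sum_k|v_k|^2|x'_k[a]|^2,\qquad
\frac1d\sum_a|x'_k[a]|^2|x'_l[a]|^2=1+1_{k=l}+O(\delta).
\]
Since $\tau^2\delta=\delta^{1/2}$, the left side of~\eqref{eq:test} is $1+\sum_k|v_k|^4+O(\delta^{1/2})$, uniformly in $v$. So a vector satisfying~\eqref{eq:test} has $\max_k|v_k|^2\ge1-2\delta^{1/3}$. Up to phase, it is within $O(\delta^{1/6})$ of some $\mathsf e_k$. Conversely, a unit vector within $O(\delta)$ of $\mathsf e_k$, up to phase, satisfies~\eqref{eq:test}.

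\emph{Every component is found.} Fix $k$ and put $h[a]=1_{|x_k[a]|>1}-e^{-1}$. Then $|h[a]|\le1$ and $\EE\,h[a]|x_l[a]|^2=e^{-1}1_{k=l}$. Therefore
\[
\frac1d\sum_ah[a]Q_a=\sum_ah[a]V_a^*V_a+O(\delta)=e^{-1}\mathsf e_k\mathsf e_k^*+O(\delta).
\]
Write $g=t\,h/|h|+g'$, where $t$ is a standard Gaussian independent of $g'$. Then
\[
G:=d^{-1/2}\sum_ag_aQ_a=\frac{t\sqrt d}{|h|}\big(e^{-1}\mathsf e_k\mathsf e_k^*+O(\delta)\big)+G',\qquad G'=\EE[G\mid g'].
\]
For Hermitian $K\times K$ matrices $A_a$, one has $\EE\|\sum g_aA_a\|\le(2\|\sum A_a^2\|\log2K)^{1/2}$~\cite{Tropp}. By Jensen's and Markov's inequalities, $\|G'\|\le\rho:=8\tau^2\sqrt{2\log2K}$ with probability at least $1/2$. Independently, $t\ge\rho/\delta$ with probability at least $L^{-C_\delta}$, where $C_\delta$ depends only on $\delta$.

On both events the top eigenvector of $G$ is within $O(\delta)$ of $\mathsf e_k$ up to phase, because $|h|\le\sqrt d$. In $L^{C_\delta+1}$ draws this happens for every $k$, except with probability $Ke^{-L/2}$. The condition $|v^*v'|<1/2$ retains exactly one vector for each $k$. Lemma~\ref{lem:intersect} now gives the claim for $d\wh Vv$.\qed

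\section{Estimates near a representative}\label{app:local}
A representative~\eqref{eq:gauge} equals $\Gamma(x_k,y_k,z_k)$ for a diagonal map $\Gamma$. The entries of $\Gamma$ have moduli in $[1/C,C]$, and $\Phi(\Gamma e)=\omega_k\Phi(e)$ for every triple $e$. By this change of variables, estimates proved at $(x_k,y_k,z_k)$ hold, up to constants, at all representatives simultaneously. The three entries of a triple also play symmetric roles on $H$. We use both facts throughout.

Young's convolution inequality gives
\begin{equation}\label{eq:young3}
\|\Phi(e)\|_H\le\|e^1\|_3\|e^2\|_3\|e^3\|_3
\end{equation}
and $\|\Phi(e)\|_H\le\|e^1\|_{16/7}\|e^2\|_{16/7}\|e^3\|_8$. Interpolating between $L^2$ and $L^8$ in the latter,
\begin{equation}\label{eq:young}
\|\Phi(e)\|_H=O\big((\|e^1\|_2\|e^2\|_2)^{5/6}\big)\qquad\text{whenever }\|e\|_8=O(1).
\end{equation}
Representatives have $L^8$ norm $O(1)$. We choose $C_0$ to exceed twice this bound.

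\begin{lemma}\label{lem:interf}
Let $Z_k=T-\omega_kT_k$, including the input error, and let $p$ be a representative of component $k$. For all triples $e$:
\begin{enumerate}
\item[(a)] $|\langle Z_k,\Phi(e)\rangle|\le C\|e^1\|_2\|e^2\|_2\|e^3\|_2$.
\item[(b)] $|\langle Z_k,\Phi(p^1,e^2,e^3)\rangle|\le\Ot(L^{-1/4})\|e^2\|_2\|e^3\|_2$.
\item[(c)] On the line of any $c\in J$, $\ |J|^{-1}\sum Z_k[a,b]\,\ov{p^1[a]p^2[b]}=\Ot(L^{-1/4})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The input error contributes at most $L^{O(1)}\nu$ to each bound, so we omit it. The entries of $Z_k$ are $\Ot(\sqrt K)$.

(a) By Cauchy--Schwarz in $c$, it suffices to prove that
\[
\sum_{c\in\mathbb Z}\Big|\sum_{a+b=-c}Z_k[a,b]\,\xi[a]\xi'[b]\Big|^2\le CL\,|\xi|^2|\xi'|^2
\]
for $\xi,\xi'$ supported on $J$. The left side equals
\[
\sum_m\sum_{a,b}S_m[a,b]\cdot\xi[a]\ov{\xi[a+m]}\cdot\xi'[b+m]\ov{\xi'[b]},\qquad S_m[a,b]=Z_k[a,b+m]\,\ov{Z_k[a+m,b]},
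\]
where $a,b\in J\cap(J-m)$. The term $m=0$ is $\Ot(K)|\xi|^2|\xi'|^2$.

For $m\ne0$, Lemma~\ref{lem:sharp}, applied conditionally on $x,y$, gives $\|S_m-\EE_zS_m\|=O(L)$. The mean is a product of three matrices. The middle one is diagonal and bounded. The outer ones are built from the products $x_l[a]\ov{x_l[a+m]}$ and $y_l[b]\ov{y_l[b+m]}$. Splitting the indices $a$ by the parity of $\lfloor a/|m|\rfloor$, and likewise for $b$, gives submatrices with independent entries. By Lemma~\ref{lem:basic}(a), the outer matrices have norm $O(\sqrt L)$. Thus $\|S_m\|=O(L)$. Now apply Cauchy--Schwarz in $m$, using $\sum_{m,a}|\xi[a]\xi[a+m]|^2=|\xi|^4$.

(b) The vector $x_k$ is independent of $Z_k$. Consider the matrix with entries $Z_k[a,b]\ov{x_k[a]}$ on $H$, indexed by $(b,c)$. Apply~\eqref{eq:bern} conditionally on $Z_k$, summing over $a$. The norm is $\Ot(\sqrt{KL})$, and the normalization divides it by $|J|$.

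(c) At $(x_k,y_k,z_k)$, this is a centered polynomial of degree five with variance $O(K/L)$.
\end{proof}

Let $\mathcal A$ be the space of triples of functions $(s_1+ta/r,\ s_2+tb/r,\ s_3+tc/r)$ with $s_1+s_2+s_3=0$. The tangent space to~\eqref{eq:gauge} at $p$ is the entrywise product $\mathcal Ap$.

\begin{lemma}\label{lem:coercive}
For representatives $p_k$ and arbitrary triples $e_k$, we have $\|D\Phi_{p_k}(e_k)\|_H\le C\|e_k\|_2$ and
\[
\Big\|\sum_kD\Phi_{p_k}(e_k)\Big\|_H^2\ge c_1\sum_k\operatorname{dist}_{L^2}(e_k,\mathcal Ap_k)^2-o(1)\sum_k\|e_k\|_2^2 .
\]
\end{lemma}
\begin{proof}
Work at $p_k=(x_k,y_k,z_k)$ and expand the square. Let $\mu(a)=2r+1-|a|$ be the length of a line. The terms pairing $e^i_k$ with $e^i_l$ involve, for each line, a Gram matrix equal to $\mu(a)\Id+o(L)$ by Lemma~\ref{lem:basic}(a). This proves the upper bound. In the terms pairing $e^1_k$ with $e^2_l$, Lemma~\ref{lem:basic}(b) lets us replace $z_k\ov{z_l}$ by $1_{k=l}$. The other pairs are symmetric. Up to $o(1)\sum_k\|e_k\|_2^2$, the square is therefore the sum over $k$ of
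\begin{equation}\label{eq:form}
|J|^{-2}\Big(\sum_{i,a}\mu(a)|e^i[a]|^2+2\operatorname{Re}\sum_{i<j}\sum_{(a,b)\in H}\varphi^i[a]\ov{\varphi^j[b]}\Big),\qquad\varphi^i=e^i\,\ov{p^i},
\end{equation}
where we have dropped the index $k$.

Partition $J$ into intervals of length between $\sqrt r$ and $3\sqrt r$. Let $\wt\varphi^i$ be the average of $\varphi^i$ on each interval. The matrix $1_H$ differs from its block average in $O(r^{3/2})$ entries, hence by $O(r^{3/4})$ in norm. As the entries of $p$ are $\Ot(1)$, replacing $\varphi$ by $\wt\varphi$ in~\eqref{eq:form} costs $o(1)\|e\|_2^2$.

On each interval the mean of $|p^i|^2$ is $1+o(1)$. Summing over the interval,
\[
\sum|e^i|^2=\sum|e^i-\wt\varphi^ip^i|^2+(1+o(1))\sum|\wt\varphi^i|^2 .
\]
Moreover $\mu\ge|J|/2$, and $\mu$ varies by $O(\sqrt r)$ on an interval. So~\eqref{eq:form} is at least
\begin{equation}\label{eq:split}
\tfrac12\|e-\wt\varphi p\|_2^2+\big\|\wt\varphi^1[a]+\wt\varphi^2[b]+\wt\varphi^3[c]\big\|_H^2-o(1)\|e\|_2^2 .
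\end{equation}

Consider the continuous version of the middle term, as a quadratic form on $L^2[-1,1]^3$. Up to normalization, its operator is multiplication by $2-|a|\ge1$ plus a Hilbert--Schmidt operator. It is therefore bounded below on the orthogonal complement of its kernel. Suppose that $\varphi^1(a)+\varphi^2(b)+\varphi^3(-a-b)$ vanishes on the hexagon. Applying $\partial_a\partial_b$ in the sense of distributions shows that $\varphi^3$ is affine, and the same holds for $\varphi^1,\varphi^2$. Substituting back, the kernel is the continuous version of $\mathcal A$.

View vectors on $J$ as step functions on $[-1,1]$. The discrete and continuous forms then differ by $o(1)$ in norm, since the multipliers converge uniformly and the integral kernels converge in $L^2$. Thus the middle term of~\eqref{eq:split} is at least $c_1\|\wt\varphi-\ell\|_2^2-o(1)\|e\|_2^2$, where $\ell$ is the projection of $\wt\varphi$ onto $\mathcal A$.

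Finally, $\ell$ is nearly constant on each interval, so $\|(\wt\varphi-\ell)p\|_2\le2\|\wt\varphi-\ell\|_2+o(1)\|e\|_2$. Hence~\eqref{eq:split} is at least $c_1\|e-\ell p\|_2^2-o(1)\|e\|_2^2$, with a smaller $c_1$.
\end{proof}

\section{Proof of Lemma~\ref{lem:init}}\label{app:init}
Drop the index $k$. Put $\ph(t)=t/|t|$, with $\ph(0)=1$, and apply it entrywise. Errors of vectors and arrays are measured in root mean square. Let $\epsilon=\delta^{1/24}$, so that $\wh T$ has error $O(\epsilon^4)$.

The fraction of pairs $(a,b)$ for which one of $|x[a]|,|y[b]|,|z[c]|$ is below $\epsilon$ is $O(\epsilon^2)$. Since $|\ph(t')-\ph(t)|\le2|t'-t|/|t|$, the array $A=\ph(\wh T)$ is within $O(\epsilon)$ of a unimodular multiple of $\ph(x[a]y[b]z[c])$.

\emph{Stride products.} For $0\le m\le4r$, put $u_m[a]=\ph(x[a]\ov{x[a+m]})$ and $v_m[b]=\ph(y[b]\ov{y[b+m]})$. The matrix
\[
A[a,b+m]\,\ov{A[a+m,b]},\qquad|a|,|b|\le4r,
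\]
is within $O(\epsilon)$ of $u_mv_m^*$. Let $\wt u_m,\wt v_m$ be the phases of its leading pair of singular vectors. They are within $O(\epsilon)$ of $\alpha_mu_m$ and $\alpha_mv_m$, with a common unknown phase $\alpha_m$.

\emph{Marching.} For $0\le m\le2r$ and $0\le j\le4r-m$, the identity $u_m[a]u_j[a+m]=u_{m+j}[a]$ gives
\[
\chi(m,j):=\ph\Big(\sum_{a\in J}\wt u_m[a]\,\wt u_j[a+m]\,\ov{\wt u_{m+j}[a]}\Big)=\alpha_m\alpha_j\ov{\alpha_{m+j}}\,e^{iO(\epsilon)} .
\]
Set $\beta_0=\chi(0,0)$ and $\beta_{j+1}=\beta_j\ov{\chi(1,j)}$. Then $\beta_j=\alpha_j\alpha_1^{-j}e^{it_j}$ for real numbers $t_j$ with $t_0=O(\epsilon)$ and $t_{j+1}-t_j=O(\epsilon)$.

\emph{Removing the drift.} For $0\le m,j\le2r$, the known number $\beta_m\beta_j\ov{\beta_{m+j}}\,\ov{\chi(m,j)}$ equals $e^{i\Delta(m,j)}$, where
\[
\Delta(m,j)=t_m+t_j-t_{m+j}+O(\epsilon).
\]
This real number is $O(\epsilon)$ at $j=0$ and changes by $O(\epsilon)$ when $j$ increases by one. We can therefore compute it by unwrapping the phase along $j$. We now average, as in the classical stability argument for Cauchy's functional equation. The sums telescope:
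\[
\Delta_m:=\frac1{2r}\Big(\sum_{j=0}^{2r-1}\Delta(m,j)-\sum_{j=0}^{m-1}\Delta(2r,j)\Big)=t_m-\frac m{2r}\,t_{2r}+O(\epsilon).
\]
Thus $\wt\beta_m=\beta_me^{-i\Delta_m}$ equals $\alpha_me^{i\phi m}e^{iO(\epsilon)}$ for all $m\le2r$, with a single real $\phi$.

\emph{Phases and magnitudes.} Form the Hermitian matrix on $J\times J$ with unit diagonal and with $\wt u_m[a]/\wt\beta_m$ in position $(a,a+m)$ for $m\ge1$. It is within $O(\epsilon)$ of $\xi\xi^*$, where $\xi[a]=e^{i\phi a}\ph(x[a])$. The phases $\xi^1$ of its top eigenvector estimate $\xi$, up to a constant phase, with error $O(\epsilon)$. Using $\wt v_m$, we get an estimate $\xi^2$ of $e^{i\phi b}\ph(y[b])$ in the same sense. The phase of the average of $A[a,b]\ov{\xi^1[a]\xi^2[b]}$ over the line of $c$ then estimates $e^{i\phi c}\ph(z[c])$.

The root mean squares of $\wh T$ over the lines of $H$ estimate $|x|,|y|,|z|$ with error $O(\epsilon^4)$. Multiply the estimated magnitudes and phases. By H\"older's inequality, the three products have $L^2$ error $O(\sqrt\epsilon)$. Project each in $L^2$ onto the ball $\|\cdot\|_8\le2$. This ball contains the target, since $\EE|x[a]|^8=24<2^8$, so the error does not increase. We obtain a triple $q$ within $O(\sqrt\epsilon)$ of
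\[
(\gamma_1e^{i\phi a}x,\ \gamma_2e^{i\phi b}y,\ \gamma_3e^{i\phi c}z),\qquad|\gamma_i|=1 .
\]

\emph{Scale.} By~\eqref{eq:young} and Lemma~\ref{lem:interf}(a),(b),
\[
\lambda:=\langle T,\Phi(q)\rangle/\|\Phi(q)\|_H^2=\omega_k\,\ov{\gamma_1\gamma_2\gamma_3}+O(\epsilon^{5/12}).
\]
The triple $\wh p_k=(q^1,q^2,\lambda q^3)$ has the required property when $\delta$ is small.\qed

\section{Proof of Lemma~\ref{lem:refine}}\label{app:refine}
\emph{The target.} Take the representative in Lemma~\ref{lem:init}, and multiply its entries by $e^{s_1+ta/r}$, $e^{s_2+tb/r}$ and $e^{-s_1-s_2+tc/r}$. The value of $\Lambda_k$ is a holomorphic function of $(s_1,s_2,t)$, bounded by $C$ on the unit polydisc. At zero, its value is within $O(\eta)$ of $\Lambda_k(\wh p_k)$, and its derivative is $\diag(1,1,1/3)+O(\eta)+o(1)$. By the inverse function theorem, some representative $p_k^\star$ within $O(\eta)$ of $\wh p_k$ satisfies~\eqref{eq:slice}. We take $\eta$ so small that this distance is at most $\eta_0/2$.

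The same derivative estimate shows that $\Lambda_k$ is bounded below on $\mathcal Ap_k^\star$. As $\Lambda_k$ is bounded, every $e\in\ker\Lambda_k$ satisfies $\|e\|_2\le C\operatorname{dist}(e,\mathcal Ap_k^\star)$. For $E=(e_k)_k$, put $\|E\|_2^2=\sum_k\|e_k\|_2^2$. Lemma~\ref{lem:coercive} gives
\begin{equation}\label{eq:lower}
\|D\Psi_{p^\star}(E)\|_H\ge c_1\|E\|_2\qquad\text{if }e_k\in\ker\Lambda_k\text{ for all }k .
\end{equation}
This includes the case where only one $e_k$ is nonzero.

In a step~\eqref{eq:GN}, write $e=p-p^\star$ and $e'=p'-p^\star$. If $p^\star$ is feasible, comparing its objective value with that of $p'$ gives
\begin{equation}\label{eq:basic}
\|D\Psi_p(e')\|_H^2\le2\operatorname{Re}\langle\rho,D\Psi_p(e')\rangle,\qquad\rho=T-\Psi(p)+D\Psi_p(e).
\end{equation}

\emph{Stage (R1).} Here the map is $\Phi$. Put $s=\|e\|_2$ and $s'=\|e'\|_2$. Both are at most $2\eta_0$, and all triples involved are bounded in $L^8$. Expanding by trilinearity and using~\eqref{eq:young},
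\[
\|\rho-Z_k\|_H\le Cs^{5/3},\qquad\|(D\Phi_p-D\Phi_{p^\star})(e')\|_H\le C(ss')^{5/6}.
\]
By Lemma~\ref{lem:interf}(a),(b),
\[
|\langle Z_k,D\Phi_p(e')\rangle|\le\big(\Ot(L^{-1/4})+Cs^2\big)s' .
\]
Suppose $s'>s/2$. For small $\eta_0$, the bounds above, \eqref{eq:lower} and Lemma~\ref{lem:coercive} give $c_1s'/2\le\|D\Phi_p(e')\|_H\le Cs'$. Then~\eqref{eq:basic} yields $s'\le Cs^{5/3}+\Ot(L^{-1/4})$. So in every case $s'\le s/2+\Ot(L^{-1/4})$. After $O(\log L)$ steps, $\|e\|_2=\Ot(L^{-1/4})$.

\emph{Stage (R2).} Interpolation gives $\|e\|_4=o(1)$, so the denominator in (R2) is at least $c_1|J|$. The difference $\wt p^{\,3}[c]-p^{\star3}[c]$ has that denominator, and its numerator is
\[
p^{\star3}[c]\sum(p^{\star1}p^{\star2}-p^1p^2)\,\ov{p^1p^2}\;+\;\sum Z_k\,\ov{p^{\star1}p^{\star2}}\;+\;\sum Z_k\,\ov{(p^1p^2-p^{\star1}p^{\star2})} .
\]
Divide each term by $|J|$. By H\"older's inequality, the first is at most $C|p^{\star3}[c]|\,\|e\|_2$. The second is $\Ot(L^{-1/4})$ by Lemma~\ref{lem:interf}(c). By Lemma~\ref{lem:interf}(a),(b) and duality, the third has $L^2$ norm $\Ot(L^{-1/2})$ as a function of $c$. Its $L^4$ norm is at most $|J|^{1/4}$ times larger. Hence $\|\wt p_k-p_k^\star\|_4=\Ot(L^{-1/4})$, and $p^\star$ is feasible for (R3).

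\emph{Stage (R3).} Put $\epsilon=L^{-0.24}$. Let $\xi_k,\xi'_k,\xi''_k$ be vectors on $J$ with $L^4$ norms $O(\epsilon)$. Consider the arrays
\[
Y_2=\sum_k\Phi(\xi_k,\xi'_k,z_k),\qquad Y_3=\sum_k\Phi(\xi_k,\xi'_k,\xi''_k).
\]
We bound each in two ways. First,
\[
\|Y_2\|_H^2=|J|^{-2}\sum_{k,l}\sum_{(a,b)\in H}(\xi_k\ov{\xi_l})[a]\,(\xi'_k\ov{\xi'_l})[b]\,(z_k\ov{z_l})[c]
\le O(K\epsilon^4)+\Ot(L^{-1/2})K^2\epsilon^4
\]
by Lemma~\ref{lem:basic}(c). Also $\|Y_3\|_H=O(K\epsilon^3)$ by~\eqref{eq:young3}. So both norms are $O(L^{-0.22})$.

Second, all entries of $z_k$ and $\xi''_k$ are $O(L^{0.01})$. By Cauchy--Schwarz in $k$, both norms are $O(L^{0.01})\|\xi\|_2\|\xi'\|_2$, where $\|\xi\|_2^2=\sum_k\|\xi_k\|_2^2$. The geometric mean of the two bounds gives
\begin{equation}\label{eq:nonlin}
\|Y_2\|_H+\|Y_3\|_H=O(L^{-0.1})\sqrt{\|\xi\|_2\|\xi'\|_2}.
\end{equation}

Let $E,E'$ be the errors before and after a step of (R3). Their components have $L^4$ norms at most $2\epsilon$. Apart from the input error, $\rho$ is a sum of boundedly many arrays of these two kinds, formed from $E$. The same holds for $(D\Psi_p-D\Psi_{p^\star})(E')$, with one factor taken from $E'$. By~\eqref{eq:basic}, $\|D\Psi_p(E')\|_H\le2\|\rho\|_H$. Together with~\eqref{eq:lower} and~\eqref{eq:nonlin}, this gives
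\[
c_1\|E'\|_2\le2\nu+O(L^{-0.1})\big(\|E\|_2+\sqrt{\|E\|_2\|E'\|_2}\big).
\]
Therefore $\|E'\|_2\le\|E\|_2/2+O(\nu)$, and the lemma follows by iteration.\qed

\section{Completing the recovery}\label{app:finish}
\subsection{Proof of Lemma~\ref{lem:finish}}
Fix $f$, and let $g$ range over an interval of at least $r/2$ integers with $|g|,|f-g|\le N$. We claim that the matrix $(\theta_k[g]\theta_k[f-g])_{g,k}$ has least singular value at least one.

If $f\ne0$, greedily choose $\Omega(r)$ rows for which all the numbers $|g|$ and $|f-g|$ are distinct and nonzero. Lemma~\ref{lem:basic}(a) applies to these rows. If $f=0$, the entries are $|\theta_k[g]|^2$. We then apply the same lemma to normalized differences of disjoint pairs of rows with distinct nonzero $|g|$. This proves the claim, so all the least-squares systems below are well conditioned.

We also assume $|\theta_k[f]|\ge L^{-10}$ for all $k$ and $1\le f\le N$. This fails with probability at most $L^{-18}$.

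We describe the steps for exact input, omitting the index $k$. Each system has one unknown per component. We know $\check x[a]=\alpha\lambda^ax[a]$ and $\check y[b]=\beta\lambda^by[b]$ on $J$, where $\lambda=e^{t/r}$.
\begin{enumerate}
\item For $j=0,1$, use the columns $\check x[a]\check x[j-a]$ and the data $B(6n+a,\,6n+j-a,\,-12n-j)$. The solution is $\omega\alpha^{-2}\lambda^{-j}\ov{y[j]}$. Dividing $|\check y[j]|$ by its modulus gives a constant times $|\lambda|^{2j}$, so we learn $|\lambda|$. After dividing by $|\lambda|^a$, we have $\check x[a]=\alpha e^{i\phi a}x[a]$ with $\phi$ real.
\item For $|f|\le r$, use the columns $\check x[a]\ov{\check x[a+f]}$ and the data $B(6n+a,\,-6n-a-f,\,f)$. The solution is $\xi[f]=se^{i\phi f}\theta[f]$, where $s=\omega/|\alpha|^2>0$.
\item Use the columns $\xi[g]\xi[1-g]$ and the data $B(g,1-g,-1)$. The solution is $(\omega/s^3)\xi[-1]$. Multiply $\xi$ by the cube root of $\omega/s^3$, so that $\xi[f]=\omega^{1/3}e^{i\phi f}\theta[f]$.
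\item Suppose $\xi$ is known for $|f|\le q$, where $q\ge r$. The columns $\xi[g]\xi[f-g]$ and the data $B(g,f-g,-f)$ give $\xi[-f]$ for $|f|\le\min(N,3q/2)$. A bounded number of rounds reaches $N$.
\item Solve $P[f]=\sum_k\omega_k^{1/3}|\xi_k[f]|^2$ for the weights. This finishes the continuous model.
\item In the cyclic model, use the columns $\xi[g]\xi[L-N-g]$ and the data $B(g,L-N-g,N)$. The solution is $e^{-i\phi L}\xi[N]$, which determines $\phi$ modulo $2\pi/L$. Undoing this modulation leaves a cyclic shift of the signal. If $L$ is even, one more system as in step~4 gives the coefficient at $L/2$.
\end{enumerate}

There are boundedly many rounds. In each, all quantities are at most $L^{O(1)}$. All divisors, least singular values, and numbers whose root or phase is taken have modulus at least $L^{-O(1)}$. The powers of $|\lambda|$ are bounded because $|\operatorname{Re}t|\le1$. For inexact input we take absolute values of quantities that should be positive. Each round is then $L^{O(1)}$-Lipschitz on a neighborhood of radius $L^{-O(1)}$ of the exact input, up to the harmless choice of $\phi$ in step~6. The final error is $L^{O(1)}\nu$.\qed

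\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:samples}}
Choose $\eta_0$ and $\eta$ as in Appendix~\ref{app:refine}, then $\delta$, then $c$. Lemmas~\ref{lem:span}--\ref{lem:finish} give the error bound.

The algorithm uses polynomially many singular value decompositions and convex programs of polynomial size. The feasible sets are bounded, and within their affine hulls they contain balls of inverse-polynomial radius. So the ellipsoid method finds feasible points with objective error $\nu^3$ in time polynomial in $L$ and $\log(1/\nu)$. This adds at most $L^{O(1)}\nu^3\le\nu^2$ to the right side of~\eqref{eq:basic}, which changes the recursions by $O(\nu)$. The theorem follows.

For the corollary, the entries of $P$ and $B$ have unbiased estimators that are polynomials of degree at most three in one observation. They are obtained by subtracting the known Gaussian bias~\cite{PWB}. On the event that all signal coefficients are $\Ot(1)$, their variances are at most $L^{O(1)}(1+\sigma^6)$. Apply Chebyshev's inequality and a union bound, with $\nu=\varepsilon L^{-C}$.\qed

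\section{Proof of Theorem~\ref{thm:generic}}\label{app:generic}
The rank conditions used below fail on algebraic sets that do not depend on the weights. It is enough to show that Gaussian signals satisfy them with positive probability. For $K\le L/\log^CL$ with $C$ large, the errors $\Ot(\sqrt{LK})$ in Lemma~\ref{lem:basic} are $o(L)$. So~\eqref{eq:PP} and the singular value bounds of Appendix~\ref{app:finish} remain valid in this range.

The factors of the blocks~\eqref{eq:tri} have full column rank. These blocks therefore give the exact ranges of $U_a$ and $U'_b$, and hence $\Pi$ and $\Pi'$. The product $\Pi\Pi'$ is the identity on the intersection $\mathcal B$ of their ranges. By~\eqref{eq:PP}, it is at distance less than one from a matrix of rank $K$. Thus $\dim\mathcal B\le K$, and $T_1,\dots,T_K$ is a basis of $\mathcal B$.

Repeat the construction with $x_k[a+1]$ in place of $x_k[a]$. This gives the span $\mathcal B'$ of the arrays $T'_k[a,b]=x_k[a+1]y_k[b]z_k[c]$. Restriction to row $a$ defines isomorphisms $\rho_a$ and $\rho'_a$ from $\mathcal B$ and $\mathcal B'$ onto the range of $U_a$. They satisfy
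\[
\rho_1^{-1}\rho'_1(\rho'_0)^{-1}\rho_0\,T_k=\frac{x_k[0]x_k[2]}{x_k[1]^2}\,T_k .
\]
These eigenvalues are generically distinct, so one eigendecomposition gives each $T_k$ up to a scalar. The ratios
\[
\frac{T_k[a+1,b]}{T_k[a,b+1]}=\frac{x_k[a+1]}{x_k[a]}\cdot\frac{y_k[b]}{y_k[b+1]}
\]
are then known. Marching with $b=0$, and then with $a=0$, gives $\lambda^ax_k[a]/x_k[0]$ and $\lambda^by_k[b]/y_k[0]$, where $\lambda=y_k[0]/y_k[1]$. Steps 1--6 of Appendix~\ref{app:finish} are exact for all nonzero $\alpha,\beta,\lambda$ and all positive weights. They return the signals and the weights.\qed

\end{document}
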